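\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\T}{\mathbf T}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\Q}{\mathbf Q}
\newcommand{\kp}{\mathcal P}
\newcommand{\ke}{\mathcal E}
\newcommand{\kf}{\mathcal F}
\newcommand{\kr}{\mathcal R}
\newcommand{\GL}{\widetilde{GL^+(2,\RR)}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}

\title[Stability conditions and hearts of finite length]{Spaces of stability conditions, exceptional collections and hearts of finite length}
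\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Bridgeland \cite{Br1} associated to a triangulated category $\T$ a complex manifold $\Stab(\T)$ of stability conditions. Given a complete exceptional collection $\ke$ on $\T$, Macr\`{\i} \cite{Ma1} constructed an open subset $\Theta_\ke$ of this manifold and studied the union $\Sigma_\ke$ of the sets $\Theta_\kf$, for $\kf$ an iterated mutation of $\ke$.

His main results are the following. If $P_n$ is the quiver with two vertices and $n$ parallel arrows, then $\Stab(P_n)$ equals $\Sigma_\ke$ and is a connected and simply connected complex surface \cite[Theorem 4.5]{Ma1}. On a projective space or a Del Pezzo surface, $\Sigma_\ke$ contains the closure of $\Theta_\ke$ \cite[Theorems 4.7 and 4.13]{Ma1}. On $\PP^2$, the set $\Sigma_\ke$ is simply connected \cite[Corollary 4.12]{Ma1}. In this paper we give simpler proofs of all of them. (The appendix of \cite{Ma1}, on curves of positive genus, is independent and is not considered here.)

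There are two simplifications. For $P_n$, we measure the gap $g_k$ between the phases of the two objects of the $k$-th exceptional pair. Two nonzero morphisms show that $g_i+g_j\le1$ for $i\ne j$, in every stability condition. This one inequality gives both the stability of a pair and all the overlaps of the charts. We need neither the theorems of Crawley-Boevey and Ringel on exceptional sequences, nor the stability of mutated objects, nor normal forms under $\GL$.

For the closure theorems, we observe that a point in the closure of $\Theta_\ke$ has, after rotation, a heart of finite length. We then forget the stability condition and minimize the total length of an exceptional collection in this heart. All boundary points are treated at once. In \cite{Ma1} one reduces instead to generic boundary points and induces stability conditions on subcategories, and on Del Pezzo surfaces one follows three successive series of auxiliary mutations.

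The closest later work is that of Chen \cite[Section 4]{Ch}. For collections whose mutations stay strong, it carries out Macr\`{\i}'s reduction by repeated deformation, with local finiteness as the reason for termination, and it studies loops in $\Sigma_\ke$. The theorem on $P_n$ was published in \cite{Ma2}. The complex structure of $\Stab(P_n)$ was found by Okada \cite{Ok} for $n=2$ and by Dimitrov and Katzarkov \cite{DK} for $n\ge3$, so the contractibility that we obtain along the way is known. Otani and Wu \cite{OW} proved connectedness for all acyclic quivers. Li \cite{Li} showed that the main component of $\Stab(\PP^2)$ is contractible, using \cite{Ma1} and the theorem of Dr\'ezet and Le Potier.

Several ideas are borrowed. The charts, the use of a destabilizing triangle for a simple representation, and the reduction to the braid relation on $\PP^2$ are Macr\`{\i}'s, although we quote none of his statements without proof. Minimizing the length of an exceptional sequence is Ringel's method for modules over hereditary algebras \cite{Ri}. The description of mutations as tilts is in \cite{Br2}, and the use of hearts of finite length to study the topology of $\Stab(\T)$ is developed in \cite{QW}.

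Section \ref{sec:stab} fixes notation and describes the chart attached to a heart of finite length. Section \ref{sec:exc} proves the two general facts that we need about exceptional collections. Section \ref{sec:ex} treats in turn $P_n$, projective spaces and Del Pezzo surfaces. The case of $P_n$ uses nothing from Subsection \ref{sub:length}.

\section{Stability conditions and hearts}\label{sec:stab}

Let $\T$ be a $\CC$-linear triangulated category of finite type, with $K(\T)$ of finite rank. A \emph{heart} is the heart of a bounded $t$-structure. If one heart contains another, they are equal. We write $\langle\,\cdot\,\rangle$ for the extension closure and $\Tr(\,\cdot\,)$ for the triangulated subcategory generated by some objects.

Stability conditions $\sigma=(Z,\kp)$ are locally finite. We use the following facts from \cite{Br1}. Each $\kp(\phi)$ is an abelian category of finite length, and each $\kp((t,t+1])$ is a heart. The extreme phases $\phi^\pm(X)$ depend continuously on $\sigma$, and
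\[
\Hom(X,Y)\neq0\quad\Longrightarrow\quad\phi^-(X)\le\phi^+(Y).
\]
A stability function on a heart of finite length determines a unique pair $(Z,\kp)$ with that heart \cite[Propositions 2.4 and 5.3]{Br1}. Finally, if every linear form on $K(\T)$ is bounded by a multiple of $|Z|$ on $\sigma$-semistable objects, then the central charge maps a neighbourhood of $\sigma$ homeomorphically onto an open subset of $\Hom(K(\T),\CC)$ \cite[Theorem 1.2]{Br1}.

Let $\Q$ be a heart of finite length, with simple objects $X_0,\dots,X_n$. Define the open set
\[
W_\Q=\{\sigma\ :\ X_0,\dots,X_n\in\kp((t,t+1))\text{ for some }t\in\RR\}.
\]
For such $\sigma$ and $t$ we have $\Q=\kp((t,t+1])$, so the $X_j$ are stable. Thus $W_\Q$ consists of the stability conditions with heart $\Q$, up to the action of $\GL$.

\begin{lemma}\label{lem:chart}
The coordinates $z_j=\log|Z(X_j)|+i\pi\phi(X_j)$ identify $W_\Q$ with the convex open subset of $\CC^{n+1}$ given by $|\im z_j-\im z_k|<\pi$ for all $j,k$.
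\end{lemma}
\begin{proof}
After a rotation, a point of this subset is a stability function on $\Q$ with all $\im Z(X_j)>0$, and it determines a unique pair $(Z,\kp)$. On $\Q$, the function $|Z|$ is at least a positive constant times the length. This gives local finiteness and the bound on linear forms. So the coordinate map is a bijective local homeomorphism.
\end{proof}

\begin{definition}
For a heart $\A$, we write $\Q\prec\A$ if each $X_j$ lies in $\A$ or in $\A[-1]$. We then denote by $X_j^+$ whichever of $X_j$, $X_j[1]$ lies in $\A$.
\end{definition}

In this situation $\A$ is a tilt of $\Q$ \cite[Lemma 1.1.2]{Po}. That is,
\begin{equation}\label{eq:torsion}
(\Q\cap\A,\ \Q\cap\A[-1])\quad\text{and}\quad(\A\cap\Q[1],\ \A\cap\Q)
\end{equation}
are torsion pairs in $\Q$ and in $\A$ respectively. In particular $\A\prec\Q[1]$ if $\A$ has finite length.

\section{Exceptional objects and hearts}\label{sec:exc}

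\subsection{Exceptional collections}

Our conventions are those of \cite{Bo}. The right mutation of an exceptional pair $(E,F)$ is $(F,\kr_FE)$, defined by the triangle
\[
E\to\Hom^\bullet(E,F)^*\otimes F\to\kr_FE .
\]
The mutations $\kr_i$ of the pairs $(E_i,E_{i+1})$ in a collection $\{E_0,\dots,E_n\}$ define an action of the braid group. The inclusion of the triangulated subcategory generated by an exceptional collection has both adjoints \cite[Theorem 3.2]{Bo}. A collection is \emph{complete} if it generates $\T$, \emph{strong} if $\Hom^{\ne0}(E_i,E_j)=0$ for all $i,j$, and \emph{Ext} if $\Hom^{\le0}(E_i,E_j)=0$ for $i\ne j$.

\begin{lemma}\label{lem:heart}
If $\{X_0,\dots,X_n\}$ is a complete Ext collection, then $\langle X_0,\dots,X_n\rangle$ is a heart of finite length whose simple objects are the $X_i$.
\end{lemma}
\begin{proof}
Filter a given object by shifts of the $X_i$, with as few factors as possible. If a factor $X_i[k]$ is followed by $X_j[l]$ with $k<l$, the class in $\Hom^{k+1-l}(X_j,X_i)$ that glues them is zero or invertible. If it were invertible both factors would cancel. So it is zero and they can be exchanged. We can therefore make the shifts nonincreasing, and we have a heart by \cite[Lemma 3.2]{Br1}. A nonzero subobject of $X_i$ receives a nonzero map from some $X_j$. The composite $X_j\to X_i$ is an isomorphism, so $X_i$ is simple.
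\end{proof}

For a complete exceptional collection $\ke=\{E_0,\dots,E_n\}$, the set $\Theta_\ke$ is by definition the union of the $W_\Q$, where $\Q$ is generated by an Ext collection $\{E_0[p_0],\dots,E_n[p_n]\}$. The $E_j$ are stable on $\Theta_\ke$, and their phases determine which of these $W_\Q$ contain a given point. Hence, by Lemma \ref{lem:chart}, the coordinates $\log|Z(E_j)|+i\pi\phi(E_j)$ embed $\Theta_\ke$ as an open subset of $\CC^{n+1}$.

\subsection{Lengths}\label{sub:length}

Let $\Q=\langle X_0,\dots,X_n\rangle$ be as in Lemma \ref{lem:heart}. For $J\subseteq\{0,\dots,n\}$ put $\Q_J=\langle X_j:j\in J\rangle$ and $\T_J=\Tr(\Q_J)$. If $\Q\prec\A$ and $\A$ has finite length, let $\ell$ denote length in $\A$ and set $\ell(\Q)=\sum_j\ell(X_j^+)$.

\begin{lemma}\label{lem:restrict}
If $\Q\prec\A$, then $\A_J=\A\cap\T_J$ is a heart on $\T_J$, and $\Q_J\prec\A_J$. If $\A$ has finite length, so has $\A_J$, and its simple objects $Y_j$ satisfy
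\[
\sum\ell(Y_j)\le\sum_{j\in J}\ell(X_j^+),
\]
with equality only if they are the objects $X_j^+$, $j\in J$.
\end{lemma}
\begin{proof}
Since $\Q_J$ is a Serre subcategory of $\Q$, the first torsion pair in \eqref{eq:torsion} restricts to it. The corresponding tilt is a heart on $\T_J$ contained in $\A$, so it equals $\A_J$. The classes of the $X_j^+$ form a basis of $K(\T_J)$. Thus there are $|J|$ objects $Y_j$, and each is a composition factor in $\A_J$ of some $X_k^+$. The last assertion follows.
\end{proof}

The proof of the next statement is modelled on the gluing of perverse sheaves \cite[\S1.4]{BBD}.

\begin{proposition}\label{pro:closure}
Let $\sigma=(Z,\kp)$ lie in the closure of $\Theta_\ke$. Then there is $t\in\RR$ such that $\A=\kp((t,t+1])$ has finite length and $\Q\prec\A$, for a heart $\Q$ generated by an Ext collection of shifts of the $E_j$.
\end{proposition}
\begin{proof}
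Take $\sigma_s\to\sigma$ with $\sigma_s\in\Theta_\ke$, and for each $s$ an Ext collection of shifts of the $E_j$ in $\kp_s((t_s,t_s+1))$, with $t_s\in[0,1]$. The shifts are bounded because the phases converge. On a subsequence they are constant and $t_s$ converges to some $t$. After a rotation $t=0$. We obtain an Ext collection $\{X_j\}$ of $\sigma$-semistable objects with phases in $[0,1]$, so $\Q=\langle X_0,\dots,X_n\rangle\prec\A$.

Let $J=\{j:\im Z(X_j)=0\}$. By \eqref{eq:torsion}, each $X\in\A$ is an extension of some $Y\in\Q$ by $Y'[1]$, with $Y'\in\Q\cap\A[-1]$. As $\im Z$ is nonnegative on both hearts, $Y'\in\Q_J$ and $\im Z(X)=\im Z(Y)$. It follows that $\A_J=\kp(1)$, which is a Serre subcategory of $\A$ of finite length, and that $\im Z$ takes on $\A$ only finitely many values below any bound.

Since the inclusion of $\T_J$ has a left adjoint, all maps from $X\in\A$ to objects of $\T_J$ factor through one map $X\to X'$ with $X'\in\T_J$. Taking cohomology in $\A$, we see that every quotient of $X$ lying in $\A_J$ is a quotient of $H^0(X')\in\A_J$. So these quotients have bounded length. Dually, the subobjects of $X$ lying in $\A_J$ have bounded length.

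Now consider a monotone chain of subobjects $U_k$ of $X$. For $k\ge k_0$, say, $\im Z(U_k)$ is constant. Then the quotients $U_{k_0}/U_k$ of $U_{k_0}$, or the subobjects $U_k/U_{k_0}$ of $X/U_{k_0}$, lie in $\A_J$. Their lengths are bounded, so the chain stabilizes.
\end{proof}

To show that $\sigma\in\Sigma_\ke$, it is therefore enough to obtain the simple objects of $\A$ from $\ke$ by mutations and shifts.

\section{Examples}\label{sec:ex}

Let $D(P_n)$ be the bounded derived category of representations of $P_n$. We use one case of Bondal's theorem \cite[Theorem 6.2]{Bo}: if $(E,F)$ is a strong exceptional pair in a derived category of sheaves or modules and $n=\dim\Hom(E,F)$, then $\mathbf R\!\Hom(E\oplus F,-)$ is an equivalence $\Tr(E,F)\cong D(P_n)$. It sends $E$ and $F$ to the indecomposable projectives, the first of which is simple.

\subsection{\mbox{\boldmath $\Stab(P_n)$}}

Let $n\ge1$ and let $(S_1,S_2)$ be the exceptional pair of indecomposable projectives. Mutating it in both directions gives objects $S_k$, $k\in\ZZ$, and triangles
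\begin{equation}\label{eq:helix}
S_{k-1}\to S_k^{\oplus n}\to S_{k+1}\to S_{k-1}[1].
\end{equation}
Every $(S_k,S_{k+1})$ is a complete strong pair with $n$-dimensional $\Hom$, and so it is the pair of projectives after an autoequivalence. Let $\Theta_k$ be its open set. For $n=1$ we have $S_{k+3}=S_k[1]$, and we index the pairs modulo $3$.

\begin{lemma}\label{lem:rigid}
An indecomposable object $X$ with $\Hom^1(X,X)=0$ is a shift of some $S_k$. If $n\ge2$ and $i<j$, or if $j=i+1$, then $\Hom(S_{i+1},S_j)\neq0$ and $\Hom(S_{j+1},S_i[1])\ne0$.
\end{lemma}
\begin{proof}
Any indecomposable $X$ is a shift of a representation, whichever pair we take as projectives. So $\Hom^\bullet(S_k\oplus S_{k+1},X)$ lies in a single degree for each $k$. The integers $h_k=\chi(S_k,X)$ satisfy $h_{k-1}+h_{k+1}=nh_k$, whence
\[
\chi(X,X)=h_k^2+h_{k+1}^2-nh_kh_{k+1}=h_k^2-h_{k-1}h_{k+1}.
\]
If no $h_k$ vanishes, they all have the same sign, and taking $|h_k|$ minimal gives $\chi(X,X)\le0$. Hence $\Hom^1(X,X)=0$ forces $\Hom^\bullet(S_k,X)=0$ for some $k$, that is, $X\in\Tr(S_{k-1})$.

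For $X=S_l$ the space $\Hom^\bullet(S_k,X)$ is $\CC$, $0$, $\CC[-1]$ for $k=l,l+1,l+2$, by \eqref{eq:helix}. This settles the case $j=i+1$. If $n\ge2$, the recursion gives $h_k\ne0$ for all $k\neq l+1$. So the degree remains $0$ for $k\le l$ and remains $1$ for $k\ge l+2$.
\end{proof}

For any stability condition define
\[
g_k=\phi^-(S_{k+1})-\phi^+(S_k).
\]
The two morphisms of the lemma give $\phi^-(S_{i+1})\le\phi^+(S_j)$ and $\phi^-(S_{j+1})\le\phi^+(S_i)+1$. Adding these, we find
\begin{equation}\label{eq:gap}
g_i+g_j\le1\qquad\text{for all }i\ne j.
\end{equation}

The next lemma shortens the first step in the proof of \cite[Lemma 4.2]{Ma1}. The inequality \eqref{eq:gap} will replace the remaining steps.

\begin{lemma}\label{lem:unstable}
If $L=S_k$ is not stable, there is $j$ such that $g_j\ge1$ and $L$ is not a shift of $S_j$ or $S_{j+1}$.
\end{lemma}
\begin{proof}
There is a triangle $X\to L\to Y$ with
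\[
X,Y\ne0,\qquad\Hom^{\le0}(X,Y)=0,\qquad\phi^-(X)\ge\phi^+(Y).
\]
Indeed, if $L$ is not semistable, we cut its Harder--Narasimhan filtration. If $L\in\kp(\phi)$, we choose a simple subobject $K$ in $\kp(\phi)$ and let $X$ be the largest subobject of $L$ in $\langle K\rangle$. Then $X\ne L$, because the class of $L$ is primitive.

Regard $L$ as the simple projective representation, and recall that every complex is the sum of its shifted cohomologies. The objects $M=X[1]$ and $Y$ have no common summand, as $\Hom(M,Y)=0$. The map $H^0(X)\to L$ is zero, for otherwise it splits and $M\cong L[1]\oplus Y$. So $H^i(Y)\cong H^i(M)$ for $i\ne0$, and these cohomologies must vanish. We get an exact sequence of representations
\[
0\to L\to Y\to M\to0,\qquad\Hom^\bullet(M,Y)=0.
\]
Since $\Ext^1(M,Y)=\Ext^1(L,Y)=0$, we have $\Ext^1(Y,Y)=0$. By Lemma \ref{lem:rigid}, $Y$ has a summand $S_j[p]$. The vanishing of $\Hom^\bullet(M,Y)$ now gives first $M\in\Tr(S_{j+1})$ and then $Y\in\Tr(S_j)$. As $Y\to M$ is a nonzero map of representations, $Y=S_j[p]^{\oplus a}$ and $M=S_{j+1}[p]^{\oplus b}$ with $a,b>0$. The inequality $\phi^-(X)\ge\phi^+(Y)$ says that $g_j\ge1$. Finally $[L]=\pm(a[S_j]-b[S_{j+1}])$.
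\end{proof}

\begin{theorem}\label{thm:Pn}
The sets $\Theta_k$ cover $\Stab(P_n)$, which is a connected and simply connected, and indeed contractible, complex manifold of dimension $2$.
\end{theorem}
\begin{proof}
The pair $(S_k[p],S_{k+1}[q])$ is Ext exactly when $p>q$. So $\Theta_k$ is the set where $S_k$ and $S_{k+1}$ are stable and $g_k>0$, and in its coordinates it is the half-space $\{\im z_0<\im z_1\}$ of $\CC^2$.

Let $O$ be the set where all the $S_k$ are stable. On $O$ every $g_k$ is positive, since $\Hom(S_k,S_{k+1})\ne0$, and so $0<g_k<1$ by \eqref{eq:gap}. At a point outside $O$ some $g_j$ is at least $1$, by Lemma \ref{lem:unstable}, and then $g_i\le0$ for all $i\ne j$, by \eqref{eq:gap}. There $S_j$ and $S_{j+1}$ are stable, since otherwise the lemma would produce a second index with gap at least $1$.

Hence the $\Theta_k$ cover $\Stab(P_n)$, and any two of them meet precisely in
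\[
O=\{\sigma\in\Theta_0:0<g_0<1\},
\]
which is nonempty and convex. Simple connectedness follows from van Kampen's theorem. Contractibility follows from the nerve theorem, the nerve being a simplex.
\end{proof}

\begin{corollary}\label{cor:ranktwo}
Every heart $\A$ of finite length on $D(P_n)$ has the form $\langle S_j[p],S_{j+1}[q]\rangle$ with $p>q$.
\end{corollary}
\begin{proof}
Give all simple objects of $\A$ the central charge $i$. The resulting stability condition lies in some $\Theta_j$, and all its hearts $\kp((t,t+1])$ are shifts of $\A$.
\end{proof}

\subsection{\mbox{\boldmath $\Stab(\PP^N)$}}

Let $\ke$ be a complete exceptional collection of sheaves on $\PP^N$. Every iterated mutation $\kf=\{F_0,\dots,F_N\}$ of $\ke$ consists of sheaves and is strong \cite[Assertion 9.2, Theorem 9.3]{Bo}. Moreover $\dim\Hom(F_{i-1},F_i)\ge2$, since otherwise mutations of this pair would produce $F_{i-1}[1]$. So $\{F_i[p_i]\}$ is Ext exactly when $p_0>\dots>p_N$. We denote its heart by $\Q(\kf,p)$. This heart determines $\kf$ and $p$.

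The \emph{move} at $i$ changes $\Q=\Q(\kf,p)$ into a heart $\Q'$ as follows. If $i=0$ or $p_{i-1}>p_i+1$, increase $p_i$ by one. Otherwise keep $p$ and replace $\kf$ by $\kr_{i-1}\kf$. In both cases the simple object $X=F_i[p_i]$ is replaced by $X[1]$, and the classes of the others change by multiples of $[X]$. The mutation triangle shows that $\Q\prec\Q'$. Two hearts are \emph{adjacent} if one is obtained from the other by a move.

\begin{proposition}\label{pro:PN}
Let $\A$ be a heart of finite length with $\Q=\Q(\kf,p)\prec\A$. Then $\Q$ is joined to $\A$ by a finite chain of adjacent hearts, all of them $\prec\A$.
\end{proposition}
\begin{proof}
We use induction on $\ell(\Q)$ and, for fixed $\ell(\Q)$, on the number of simple objects of $\Q$ in $\A[-1]$. If this number is zero, $\Q=\A$. Otherwise let $i$ be the first index with $F_i[p_i]\in\A[-1]$. If $i=0$ or $p_{i-1}>p_i+1$, the move at $i$ lowers the number and preserves $\ell(\Q)$.

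In the remaining case put $J=\{i-1,i\}$ and identify $\T_J$ with $D(P_m)$, $m\ge2$, so that the two simple objects of $\Q_J$ are $S_0[1]$ and $S_1$. Replacing them by $S_k[1]$ and $S_{k+1}$ gives the heart $\Q_k=\Q(\kr_{i-1}^k\kf,p)$, which is adjacent to $\Q_{k+1}$.

The heart $\A_J$ contains $S_0[1]$ and $S_1[1]$, so it is not semisimple. By Corollary \ref{cor:ranktwo} it is a shift of $\B=\langle S_j[1],S_{j+1}\rangle$ for some $j$. By Lemma \ref{lem:rigid}, $\B$ contains $S_k[1]$ for $k\le j$ and $S_k$ for $k>j$. So either $j>0$ and $\A_J=\B$, or $j<0$ and $\A_J=\B[1]$. In both cases $\Q_k\prec\A$ for all $k$ between $0$ and $j$, and $\ell(\Q_j)<\ell(\Q)$ by Lemma \ref{lem:restrict}.
\end{proof}

\begin{theorem}\label{thm:PN}
On $\PP^N$ we have $\overline{\Theta_\ke}\subseteq\Sigma_\ke$.
\end{theorem}
\begin{proof}
For $\sigma\in\overline{\Theta_\ke}$, the heart $\A$ of Proposition \ref{pro:closure} is some $\Q(\kf,p)$, by Proposition \ref{pro:PN}. So $\sigma\in\Theta_\kf$.
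\end{proof}

The same chains control the fundamental group, by way of the following lemma.

\begin{lemma}\label{lem:meet}
Let $\Q,\Q',\A$ be hearts of the form $\Q(\kf,p)$.
\begin{enumerate}
\item[(i)] $W_\Q\cap W_\A$ is nonempty if and only if $\Q\prec\A[m]$ for some $m$, and it is then connected.
\item[(ii)] If $\Q$ and $\Q'$ are adjacent and both $\prec\A$, then $W_\Q\cap W_{\Q'}\cap W_\A\ne\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $C(\Q)$ be the cone of real linear forms on $K(\T)$ that are positive on the simple objects of $\Q$. Suppose $\Q\prec\A$, and let $\sigma$ have heart $\A$ and central charge $\theta+i\eta$, with $\theta\in\overline{C(\Q)}$ and $\eta\in C(\A)$. By \eqref{eq:torsion}, $\A\cap\Q$ is closed under subobjects in $\A$, and $\A\cap\Q[1]$ under quotients. Therefore
\[
\Q\cap\A\subseteq\kp((0,\tfrac12]),\qquad\Q\cap\A[-1]\subseteq\kp([-\tfrac12,0)).
\]
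The phase $\pm\frac12$ occurs only if $\theta$ vanishes on a nonzero object of the corresponding left-hand side. If $\theta$ vanishes on at most one simple object $X$ of $\Q$, such an object is a sum of copies of $X$. Then at most one of the two phases occurs, and $\sigma\in W_\Q$.

This gives nonemptiness in (i). It also gives (ii): take $\theta$ equal to $0$ on the simple object at which the move is made and to $1$ on the others.

Conversely, let $\sigma\in W_\Q\cap W_\A$. We may assume that $\Q$ is not a shift of $\A$. Then $\Q=\kp((s,s+1))$ and $\A[m]=\kp((t,t+1))$ for some $m$ and some $s<t<s+1$. So $\Q\prec\A[m]$. The integer $m$ does not depend on $\sigma$, since both $\A[m]$ and $\A[m-1]$ contain simple objects of $\Q$. An element of $\GL$ moves $(s,t)$ to $(-\frac12,0)$. Hence $W_\Q\cap W_\A$ is a continuous image of the connected space $C(\Q)\times C(\A[m])\times\GL$.
\end{proof}

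On $\PP^2$ the braid group acts transitively \cite{GR} and freely \cite[Section 5]{Br2} on complete exceptional collections of sheaves. In particular $\Sigma(\PP^2)=\Sigma_\ke$ does not depend on $\ke$.

\begin{corollary}\label{cor:P2}
The $3$-dimensional complex manifold $\Sigma(\PP^2)$ is connected and simply connected.
\end{corollary}
\begin{proof}
The phases $\phi_i=\phi(F_i)$ that occur on $\Theta_\kf$ are those for which some coset $t+\ZZ$ meets both $[\phi_0,\phi_1)$ and $[\phi_1,\phi_2)$. This means $\phi_0<\phi_1<\phi_2$ and $\phi_0+1<\phi_2$, so $\Theta_\kf$ is convex. It meets $\Theta_{\kr_i\kf}$ by Lemma \ref{lem:meet}(i), which gives connectedness.

Choose a base point in each set $W_\Q=W_{\Q[1]}$. If $W_\Q$ meets $W_\A$, their union is simply connected by Lemma \ref{lem:meet}(i), and it defines a homotopy class $[\Q,\A]$ of paths between the base points. Every loop is a product of such classes. By Lemma \ref{lem:meet}(ii),
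\begin{equation}\label{eq:triangle}
[\Q,\A]=[\Q,\Q'][\Q',\A]\qquad\text{if $\Q,\Q'$ are adjacent and both $\prec\A$.}
\end{equation}
By Proposition \ref{pro:PN}, every loop is thus represented by a chain of moves and inverse moves.

Next we eliminate the shifts. Moves that preserve $\kf$ stay in the convex set $\Theta_\kf$. Up to a common shift, the mutation $\kr_0$ is a move for $p=(1,0,q)$, $q<0$, and $\kr_1$ is a move for $p=(q,1,0)$, $q>1$. If $p$ and $p'$ correspond to $q$ and $q+1$, then
\[
\Q(\kf,p),\quad\Q(\kf,p'),\quad\Q(\kr_i\kf,p),\quad\Q(\kr_i\kf,p')
\]
form a square of moves, and each is $\prec$ the last. By \eqref{eq:triangle} the square is null-homotopic, so the choice of $p$ does not matter. Every loop is therefore represented by a closed chain of mutations among the hearts $\Q(\kf)=\Q(\kf,(2,1,0))$. As the braid group acts freely, it remains to contract the hexagon given by the braid relation.

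Put $\B=\Q(\kr_1\kr_0\kf)=\langle F_1[2],F_2[1],\kr_{F_2}\kr_{F_1}F_0\rangle$. The mutation triangles show that $F_0[2]\in\B$ and $F_1[1],F_2,\kr_{F_2}F_1\in\B[-1]$. So $\Q(\kf)$, $\Q(\kr_0\kf)$ and $\Q'=\Q(\kr_1\kf)$ are all $\prec\B$. Applying this to $\kr_1\kf$, we see that $\Q'$ and $\Q(\kr_0\kr_1\kf)$ are $\prec\B'$, where
\[
\B'=\Q(\kr_1\kr_0\kr_1\kf)=\Q(\kr_0\kr_1\kr_0\kf).
\]
It follows also that the adjacent hearts $\B,\B'$ are both $\prec\Q'[1]$. Hence \eqref{eq:triangle} applies to each of the four triangles
\[
(\Q(\kf),\Q(\kr_0\kf),\B),\quad(\Q(\kf),\Q',\B),\quad(\B,\B',\Q'[1]),\quad(\Q',\Q(\kr_0\kr_1\kf),\B'),
\]
and these fill the hexagon.
\end{proof}

\subsection{Del Pezzo surfaces}

Let $S$ be a Del Pezzo surface, and let $\mu$ be the slope with respect to $-K_S$, with $\mu=+\infty$ for torsion sheaves. Exceptional objects on $S$ are shifts of sheaves. For an exceptional pair of sheaves $(E,F)$, the space $\Hom^\bullet(E,F)$ lies in degree $0$ if $\mu(E)<\mu(F)$, lies in degree $1$ if $\mu(E)>\mu(F)$, and vanishes if the slopes agree (\cite[2.9--2.11]{KO} and Riemann--Roch). Put $\psi(E[p])=p+\frac1\pi\arctan\mu(E)$. Then for any exceptional pair of objects $(X,Y)$,
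\begin{equation}\label{eq:slope}
\Hom^k(X,Y)\ne0\quad\Longrightarrow\quad k-1<\psi(X)-\psi(Y)<k.
\end{equation}

\begin{proposition}\label{pro:dP}
Let $\{X_0,\dots,X_n\}$ be an Ext collection on $S$, not necessarily complete. Let $\A$ be a heart of finite length on $\Tr(X_0,\dots,X_n)$ with $\Q=\langle X_0,\dots,X_n\rangle\prec\A$. Then $\A$ is generated by an Ext collection obtained from the given one by mutations and shifts.
\end{proposition}
\begin{proof}
If $\Hom(X_i^+,X_j^+)=0$ for all $i<j$, then $\{X_i^+\}$ is Ext and generates $\A$. Together with \eqref{eq:slope} and Corollary \ref{cor:ranktwo}, this settles the case $n\le1$. Let $n\ge2$ and use induction on $n$. Among the Ext collections in $\A\cup\A[-1]$ obtained by mutations and shifts, we may assume that ours has minimal $\ell(\Q)$.

We claim that every such minimal collection satisfies
\begin{equation}\label{eq:ends}
\Hom(X_i^+,X_j^+)=0\qquad\text{for }i<j,\ (i,j)\ne(0,n).
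\end{equation}
Take $J=\{0,\dots,n-1\}$. By induction we can replace $X_0,\dots,X_{n-1}$ by the simple objects of $\A_J$. These lie in $\langle\Q_J,\Q_J[1]\rangle$, so the new collection is still Ext. By minimality and Lemma \ref{lem:restrict}, the objects $X_0^+,\dots,X_{n-1}^+$ were already the simple objects of $\A_J$. The same holds for $J=\{1,\dots,n\}$, where we use the simple objects of $\A_J[-1]\subseteq\langle\Q_J[-1],\Q_J\rangle$. This proves \eqref{eq:ends}.

If $\psi(X_i)<\psi(X_{i+1})$, the two objects are orthogonal by \eqref{eq:slope}, and exchanging them is a mutation up to shift. So we may assume $\psi(X_0)\ge\dots\ge\psi(X_n)$. It remains to show that $\Hom(X_0^+,X_n^+)=0$.

Suppose not. Then $X_0\in\A$, $X_n\in\A[-1]$ and $\Hom^1(X_0,X_n)\neq0$. By \eqref{eq:slope} we have $\psi(X_0)-\psi(X_n)<1$, and so $\Hom^\bullet(X_i,X_j)$ lies in degree $1$ for all $i<j$. By \eqref{eq:ends}, $X_i$ and $X_j$ are then orthogonal whenever $i<j$, $X_i\in\A$, $X_j\in\A[-1]$ and $(i,j)\ne(0,n)$. We can therefore move the middle objects lying in $\A[-1]$ to the left of $X_0$, and those lying in $\A$ to the right of $X_n$. The result is a minimal collection in which $X_0$ and $X_n$ are neighbours. Since $n\ge2$, this contradicts \eqref{eq:ends}.
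\end{proof}

\begin{theorem}\label{thm:dP}
For every complete exceptional collection $\ke$ on a Del Pezzo surface we have $\overline{\Theta_\ke}\subseteq\Sigma_\ke$.
\end{theorem}
\begin{proof}
Apply Proposition \ref{pro:dP} to the hearts $\Q\prec\A$ of Proposition \ref{pro:closure}.
\end{proof}

\end{document}
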